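\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof that `being above the median' is noise sensitive\\ for restricted crossing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $\Z^2$ independent weights, uniform on $\{a,b\}$. Let $\tau(n,k)$ be the least weight of a left-right crossing of an $n\times n$ square that stays within $k$ consecutive rows. Ahlberg and de la Riva proved that, for $k\le n^\alpha$ with $\alpha<1/22$, the event that $\tau(n,k)$ exceeds a given quantile is non-degenerate and noise sensitive. Dembin and Elboim extended the range to $k\le n^{1/2-o(1)}$. We give a short proof in which both conclusions follow from one elementary bound on the sum of squared influences. One further page extends the theorem to all $k=o(n)$, with no assumption on the limit shape.
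\end{abstract}

\section{Introduction}

Fix $0<a<b<\infty$. Let the weights $\omega_e$ of the edges of $\Z^2$ be independent and uniform on $\{a,b\}$. The weight of a path is the sum of the weights of its edges. Let $E$ be the edge set of the square $[0,n]\times[0,n-1]$, so that $|E|\le 2n^2$. For $1\le k\le n$, consider the \emph{strips}
\[
R_i=[0,n]\times[i,i+k-1],\qquad 0\le i\le n-k .
\]
Let $t_i$ be the least weight of a path in $R_i$ from its left side to its right side, and put
\[
\tau=\tau(n,k)=\min_i t_i .
\]
A \emph{$\beta$-quantile} of $\tau$ is a number $q$ with $\P(\tau<q)\le\beta\le\P(\tau\le q)$. Let $\omega^\eps$ be obtained from $\omega$ by resampling each weight independently with probability $\eps$. A sequence of functions $f_n:\{a,b\}^E\to\{0,1\}$ is \emph{noise sensitive} if $\Cov(f_n(\omega),f_n(\omega^\eps))\to0$ for every $\eps\in(0,1)$.

\begin{theorem}\label{thm:main}
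Fix $\beta\in(0,1)$, let $k_n=o(n)$, and let $q_n$ be any $\beta$-quantile of $\tau(n,k_n)$. Then
\[
\P\big(\tau(n,k_n)<q_n\big)\to\beta,\qquad \P\big(\tau(n,k_n)>q_n\big)\to1-\beta,
\]
and the sequence $f_n=\ind_{\{\tau(n,k_n)>q_n\}}$ is noise sensitive.
\end{theorem}

\paragraph{Previous results.}
Motivated by a question of Benjamini, Ahlberg and de la Riva \cite[Theorem~1.1]{AR} proved Theorem~\ref{thm:main} for $k_n\le n^\alpha$ with $\alpha<1/22$. Their proof develops a Cram\'er-type theorem for triangular arrays and deduces Gaussian moderate deviations for $t_i$. This requires moment bounds of Chatterjee and Dey, and a variance bound obtained by adapting the work of van den Berg and Kesten \cite{vdBK}.

The best previous result, and the simplest previous proof known to us, is due to Dembin and Elboim \cite[Theorem~1.1]{DE}. With slightly different conventions, and allowing non-uniform laws on $\{a,b\}$, they prove noise sensitivity for $k_n\le e^{-C\sqrt{\log n}}\,n^{1/2}$. They reach $k_n\le n^{1-\eta}$ if the limit shape is not a polygon with few sides, which is known when $b/a$ is close enough to $1$. They reach all $k_n\le n$ under an additional, unproved, curvature assumption. Their proof replaces moderate deviations by a small-ball estimate in the lower tail of a rectangle crossing time. That estimate rests on a Mermin--Wagner type inequality and on strict inequalities between time constants, due to van den Berg and Kesten and to Marchand. They also compare the square with a cylinder to bound the probability that a given edge lies on a geodesic. For a related result in last-passage percolation, see \cite{AHT}.

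\paragraph{What is new.}
Both earlier proofs first establish anticoncentration in the tail of a crossing time, which is their main work, and then use it to bound influences. We reverse the order. The event $\{\tau<q\}$ is a union of about $n/k$ rare monotone events, and each edge affects at most two of them. This alone makes the sum of squared influences small. Anticoncentration is then a consequence, because an atom of $\tau$ at $q$ would produce too many pivotal edges.

Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in this way for $k_n\le n^\alpha$ with $\alpha<1/3$. \emph{That section alone proves the theorem of \cite{AR} at full strength.} Section~\ref{sec:all} sharpens one step and gives all $k_n=o(n)$. To our knowledge, this range was not previously known unconditionally. We do not treat $k$ of order $n$, nor the point-to-point passage time of Benjamini's original question.

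\paragraph{Tools.}
An edge $e$ is \emph{pivotal} for an event $A\subseteq\{a,b\}^E$ if switching $\omega_e$ changes $\ind_A$. Write
\[
I_e(A)=\P(e\text{ is pivotal for }A),\qquad H(A)=\sum_{e\in E}I_e(A)^2 .
\]
Apart from the inequalities of Jensen, Cauchy--Schwarz and Hoeffding, the proof uses two standard facts.
\begin{itemize}
\item \emph{The BKS criterion} \cite[Theorem~1.3]{BKS}. If $H(A_n)\to0$, then $(\ind_{A_n})$ is noise sensitive. Both \cite{AR} and \cite{DE} also use this criterion. Section~\ref{sec:remarks} shows how to avoid it.
\item \emph{Self-duality} \cite[Lemma~11.21]{G}. In bond percolation with parameter $1/2$, the box $[0,k]\times[0,k-1]$ has an open left-right crossing with probability $1/2$.
\end{itemize}

\paragraph{Credit.}
Lemma~\ref{lem:level1} is the well-known level-1 inequality of Talagrand \cite{T}, also called Chang's lemma (see \cite{IMR}). We include its short proof. Viewing $\tau$ as a minimum over nearly independent blocks is an idea from \cite{AR,DE}; see also \cite{DHO}. The heavy edges of an optimal path play a role in both \cite{AR} and \cite{DE}. The local shortcuts of Section~\ref{sec:all} are an elementary instance of the modification idea of \cite{vdBK}.

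\section{The short proof}\label{sec:proof}

Throughout, $m=\lfloor n/k\rfloor$, and we assume $m\ge2$. The letter $C$ denotes constants that depend only on $a$, $b$ and $\beta$. An event is \emph{decreasing} if it is preserved by lowering weights.

\begin{lemma}\label{lem:level1}
A decreasing event $A$ of probability $p>0$ satisfies $H(A)\le 8p^2\log(1/p)$.
\end{lemma}

\begin{proof}
Let $x_e=1$ if $\omega_e=a$, and $x_e=-1$ otherwise. Since $A$ is decreasing, $\E[x_e\ind_A]=I_e(A)/2$. Put $c_e=\E[x_e\mid A]=I_e(A)/(2p)$, and let $Z=\sum_e c_ex_e$ and $s=\sum_e c_e^2$. Then $\E[Z\mid A]=s$, so by Jensen's inequality
\[
\exp(s)\le\E[\exp(Z)\mid A]\le\frac1p\,\E[\exp(Z)]=\frac1p\prod_e\cosh c_e\le\frac1p\exp(s/2).
\]
Hence $s\le2\log(1/p)$. Finally, $H(A)=4p^2s$.
\end{proof}

\begin{lemma}\label{lem:H}
Let $A=\{\tau<q\}$, where $q$ is any number with $\P(A)\le\beta$. Then
\begin{equation}\label{eq:H}
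H(A)\le C\,\frac{\log m}{m}\qquad\text{and}\qquad\sum_{e\in E}I_e(A)\le Cn\sqrt{\frac{\log m}{m}} .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j<m$, let $A_j$ be the event that $t_i<q$ for some $0\le i\le n-k$ with $\lfloor i/k\rfloor=j$. These events are decreasing, and their union is $A$. The event $A_j$ depends only on edges with both endpoints at heights in $[jk,(j+2)k)$. So $A_j$ and $A_{j'}$ depend on disjoint sets of edges whenever $|j-j'|\ge2$.

By translation invariance, $A_0,\dots,A_{m-2}$ have a common probability $p$. The last event may involve fewer strips, so $\P(A_{m-1})\le p$. The events $A_j$ with $j\le m-2$ even are independent, and there are $\lfloor m/2\rfloor\ge m/3$ of them. Thus $1-\beta\le\P(A^c)\le\exp(-pm/3)$, which gives
\begin{equation}\label{eq:rare}
\P(A_j)\le\frac Bm\quad\text{for all }j,\qquad\text{where }B=3\log\frac1{1-\beta}.
\end{equation}
For $u>0$ we have $u^2\log\frac1u=u^2\log m+u^2\log\frac1{mu}\le u^2\log m+\frac um$. So Lemma~\ref{lem:level1} and \eqref{eq:rare} give $H(A_j)\le 8(B^2\log m+B)/m^2$. (This is trivial if $A_j$ is empty.)

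An edge that is pivotal for $A$ is pivotal for some $A_j$. Hence $I_e(A)\le\sum_jI_e(A_j)$, and at most two terms of this sum are nonzero. Therefore
\[
H(A)\le2\sum_{j=0}^{m-1}H(A_j)\le\frac{16(B^2\log m+B)}{m}.
\]
The second bound in \eqref{eq:H} follows by Cauchy--Schwarz, since $|E|\le2n^2$.
\end{proof}

\begin{lemma}\label{lem:atom}
If $\P(\tau<q)\le\beta$, then $\P(\tau=q)\le n\exp(-m/8)+Cn\,m^{-3/2}\sqrt{\log m}$.
\end{lemma}

\begin{proof}
The strip $R_i$ contains the $m$ boxes $[jk,(j+1)k]\times[i,i+k-1]$, $0\le j<m$. Call a box \emph{blocked} if it has no left-right crossing made of edges of weight $a$. By self-duality this has probability $1/2$. It does not depend on the edges in the two vertical sides of the box, so the boxes of one strip are blocked independently. Let $G$ be the event that every strip has at least $m/4$ blocked boxes. By Hoeffding's inequality and a union bound, $\P(G^c)\le n\exp(-m/8)$.

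A path crossing a strip contains edge-disjoint crossings of its $m$ boxes. So on $G$, a path attaining $\tau$ has at least $m/4$ edges of weight $b$. If also $\tau=q$, then lowering any one of these edges makes $\tau<q$, so each of them is pivotal for $A=\{\tau<q\}$. Taking expectations,
\[
\frac m4\,\P\big(G\cap\{\tau=q\}\big)\le\sum_{e\in E}I_e(A).
\]
Now apply \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $k_n\le n^\alpha$ and $\alpha<1/3$]
We have $\lfloor n^{1-\alpha}\rfloor\le m\le n$ and $\frac32(1-\alpha)>1$. So Lemma~\ref{lem:atom} gives
\begin{equation}\label{eq:noatom}
\P(\tau=q_n)\to0 .
\end{equation}
Since $\P(\tau<q_n)\le\beta\le\P(\tau\le q_n)$, both of these probabilities tend to $\beta$. This proves the two limits.

Since $m\to\infty$, Lemma~\ref{lem:H} and the BKS criterion show that $\ind_{\{\tau<q_n\}}$ is noise sensitive. Hence so is $g_n=1-\ind_{\{\tau<q_n\}}$. The functions $f_n$ and $g_n$ differ only on $\{\tau=q_n\}$, so
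\[
\big|\Cov(f_n(\omega),f_n(\omega^\eps))-\Cov(g_n(\omega),g_n(\omega^\eps))\big|\le4\,\P(\tau=q_n)\to0 .
\]
Thus $(f_n)$ is noise sensitive.
\end{proof}

This completes the proof of the theorem of Ahlberg and de la Riva.

\section{Extension to all $k=o(n)$}\label{sec:all}

The last proof used only \eqref{eq:noatom} and the fact that $m\to\infty$. So the full Theorem~\ref{thm:main} follows once Lemma~\ref{lem:atom} is replaced by the following bound.

\begin{proposition}\label{prop:atom}
Let $\delta=\min(a,b-a)$. If $\P(\tau<q)\le\beta$, then
\[
\P(q\le\tau<q+\delta)\le C\sqrt{\frac{\log m}{m}} .
\]
\end{proposition}

In Lemma~\ref{lem:atom} we found order $m$ places at which an optimal path can be improved by changing one weight. We now find order $n$ places at which it can be improved by changing a bounded number of weights.

\begin{proof}
\emph{Step 1: fast vertices are rare.} Let $K$ be an even positive integer. Call $v\in\Z^2$ \emph{fast} if some path of $K$ edges, all of weight $a$, starts at $v$ and takes either only right and up steps, or only right and down steps.

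The probabilities that $u$ is joined to $u+(2,0)$, $u+(1,1)$ and $u+(0,2)$ by a path of two edges of weight $a$ are $\frac14$, $\frac7{16}$ and $\frac14$. Their sum is $\frac{15}{16}$. Take a union bound over the positions of the path at even times. Once these are fixed, different double steps involve disjoint sets of edges, so
\[
\P(v\text{ is fast})\le\lambda:=2\,(15/16)^{K/2}.
\]
Fix $K=K(a,b)$ so large that $6K\exp(2b/a)\sqrt\lambda\le1/2$. By enlarging $C$ we may assume $n\ge K$. Put $M=\lfloor n/K\rfloor$, so that $M\ge n/(2K)$.

\medskip
\emph{Step 2: a union bound over skeletons.} A \emph{skeleton} is a sequence of vertices $v_j=(jK,y_j)$, $0\le j<M$, of the square such that $\sum_{j=1}^{M-1}|y_j-y_{j-1}|\le bn/a$. Since $\sum_{d\in\Z}\exp(-|d|/K)\le1+2K\le3K$, the number of skeletons is at most
\[
n\exp\Big(\frac{bn}{aK}\Big)\Big(\sum_{d\in\Z}\exp(-|d|/K)\Big)^{M-1}\le n\,\big(3K\exp(2b/a)\big)^M .
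\]
Whether $v_j$ is fast depends only on the edges of $[jK,(j+1)K]\times\Z$ that do not lie in its right boundary line. For a fixed skeleton these $M$ events are therefore independent. So the probability that at least $M/2$ of them occur is at most $2^M\lambda^{M/2}$.

Let $G$ be the event that every skeleton has at least $M/2$ vertices that are not fast. By the choice of $K$, we have $\P(G^c)\le n2^{-M}$.

\medskip
\emph{Step 3: shortcuts.} Let $A=\{\tau<q\}$. For a vertex $v$ of the square, let $Q_v$ be the set of edges in $E$ with both endpoints within $\ell^1$-distance $K$ of $v$. Call $v$ \emph{useful} if $A$ does not occur, but does occur after all weights in $Q_v$ are set to $a$. We claim that on $G\cap\{q\le\tau<q+\delta\}$ there are at least $M/2$ useful vertices.

Let $\gamma$ be a path attaining $\tau$, oriented from left to right. It has at most $bn/a$ edges, because $\tau\le bn$. For $0\le j<M$, let $v_j$ be the last vertex of $\gamma$ on the line $\{jK\}\times\Z$. These vertices occur in order along $\gamma$, so they form a skeleton. It suffices to show that each $v_j$ that is not fast is useful.

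At least $n-jK\ge K$ steps of $\gamma$ follow $v_j$, and the first of them is to the right. Let $\gamma_j$ consist of the first $K$ of these steps, and let $w_j$ be its endpoint. If $v_j$ is not fast, then $\gamma_j$ contains an edge of weight $b$, or two steps in opposite directions. In either case its weight is at least $a\|w_j-v_j\|_1+\delta$.

Replace $\gamma_j$ by a lattice path from $v_j$ to $w_j$ with $\|w_j-v_j\|_1$ edges. The new piece lies in $Q_{v_j}$. It also lies in the rectangle spanned by $v_j$ and $w_j$, and hence in the same strip as $\gamma$. After the weights in $Q_{v_j}$ are set to $a$, the resulting crossing (with any loops erased) has weight at most $\tau-\delta<q$. So $v_j$ is useful, and the claim follows.

\medskip
\emph{Step 4: counting useful vertices.} Condition on the weights outside $Q_v$. If $v$ is useful for some choice of the weights in $Q_v$, then $\ind_A$ is a non-constant function of those weights. In that case some edge of $Q_v$ is pivotal for $A$ in at least one of the $2^{|Q_v|}$ equally likely configurations on $Q_v$. Hence
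\[
\P(v\text{ is useful})\le2^{|Q_v|}\sum_{e\in Q_v}I_e(A).
\]
Both $|Q_v|$ and the number of sets $Q_v$ containing a given edge are bounded in terms of $K$. Summing over $v$ and using Step~3, we get
\[
\frac M2\,\P\big(G\cap\{q\le\tau<q+\delta\}\big)\le C\sum_{e\in E}I_e(A).
\]
The proposition now follows from \eqref{eq:H}, since $M\ge n/(2K)$ and $\P(G^c)\le n2^{-M}\le C/\sqrt n\le C/\sqrt m$.
\end{proof}

If $k_n=o(n)$, then $m\to\infty$ and Proposition~\ref{prop:atom} gives \eqref{eq:noatom}. This completes the proof of Theorem~\ref{thm:main}.

\section{Two complements}\label{sec:remarks}

Neither of the following is needed for Theorem~\ref{thm:main}.

\paragraph{Avoiding the BKS criterion.}
The criterion can be replaced by one application of Bonami's hypercontractive inequality. We use it in the following form \cite[Chapters~9--10]{O}: for all events $S,S'\subseteq\{a,b\}^E$,
\[
\P(\omega\in S,\ \omega^\eps\in S')\le\big(\P(S)\,\P(S')\big)^{1/(2-\eps)} .
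\]
Write $\Gamma(g,h)=\Cov(g(\omega),h(\omega^\eps))$. If $g$ and $h$ are decreasing functions, then $\E[h(\omega^\eps)\mid\omega]$ is decreasing too, so $\Gamma(g,h)\ge0$ by Harris' inequality. Take $A$ and $A_j$ as in Lemma~\ref{lem:H}, and let $N=\sum_j\ind_{A_j}$. Then $N=\ind_A+(N-1)_+$, and both summands are decreasing. By bilinearity and \eqref{eq:rare},
\[
0\le\Gamma(\ind_A,\ind_A)\le\Gamma(N,N)=\sum_{|j-j'|\le1}\Gamma(\ind_{A_j},\ind_{A_{j'}})\le3m\Big(\frac Bm\Big)^{2/(2-\eps)}\le C\,m^{-\eps/(2-\eps)} .
\]
This proves directly that $\ind_A$ is noise sensitive as $m\to\infty$. The comparison of covariances is in the style of Newman \cite{N}.

\paragraph{A variance bound.}
There are $c>0$ and $m_0$, depending only on $a$ and $b$, such that
\[
\Var\big(\tau(n,k)\big)\ge c\,\frac{m}{\log m}\qquad\text{whenever }m\ge m_0 .
\]
To see this, let $q'$ be a $\frac13$-quantile and $q''$ a $\frac23$-quantile of $\tau$. Then $\P(q'\le\tau\le q'')\ge\frac13$. The interval $[q',q'']$ is covered by at most $1+(q''-q')/\delta$ intervals $[q,q+\delta)$ with $q\le q''$. Proposition~\ref{prop:atom} applies to each of them with $\beta=\frac23$. So for large $m$, the gap $q''-q'$ is at least a constant times $\sqrt{m/\log m}$. Finally, $\P(\tau\le q')$ and $\P(\tau\ge q'')$ are both at least $\frac13$, so $\Var(\tau)\ge(q''-q')^2/9$.

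For the weights considered here and large $n/k$, this improves the lower bound $e^{-C\sqrt{\log(n/k)}}\,n/k$ of \cite[Theorem~1.2]{DE}.

\end{document}
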